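# $L^2$ holomorphic forms and the bottom of the spectrum of complete Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete Kähler manifold $M^m$ with $\mathrm{Ric}_M\ge -2(m+1)$ which carries a nonzero $L^2$ holomorphic $p$-form satisfies $\lambda_1(M)\le (m+1)p^2/(p+1)$. The estimate is sharp for every $p$, and it needs a bound only on the sum of the $p$ lowest Ricci eigenvalues. In particular, $\lambda_1\le m^2$ for every complete Kähler metric on a bounded domain whose *scalar* curvature is at least that of $\mathbb{CH}^m$. A Galois covering of a compact manifold which attains equality under the Ricci bound is the product of $\mathbb{CH}^p$ with a compact manifold. A conjecture of Li and Wang on the borderline case $p=1$ holds for such coverings and fails in general.

### Table of Contents

§0 Introduction
§1 A Monge–Ampère Weight
§2 Almost Holomorphic Forms
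§3 Upper Bounds for $\lambda_1$
§4 Coverings with Maximum $\lambda_1$
§5 Examples

## §0 Introduction

The aim of this paper is to determine how the holomorphic forms on a complete Kähler manifold restrict the bottom $\lambda_1(M)$ of the $L^2$ spectrum of its Laplacian. Let $M$ have complex dimension $m$, and suppose that

$$\mathrm{Ric}_M\ge -2(m+1).\tag{0.1}$$

The right hand side is the Ricci curvature of the complex hyperbolic space $\mathbb{CH}^m$. Two sharp thresholds are known under this assumption. The first is $\lambda_1(M)\le m^2$, proved by Li and Wang [L-W2] under a bisectional curvature bound and by Munteanu [M1] under (0.1). The second is Theorem B of Li and Wang [L-W3]: if $M$ has two ends of infinite volume, then $\lambda_1(M)\le\frac{m+1}2$.

When $\lambda_1(M)>0$, two such ends give a nonconstant harmonic function of finite energy [L-T], [L-W1], and hence a nonzero $L^2$ holomorphic $1$-form. We will show that the two thresholds are the last and the first of a sequence of $m$ sharp thresholds, one for each degree of holomorphic forms. Let $r_1\le\dots\le r_m$ be the eigenvalues of the Ricci tensor, each of real multiplicity two, and put

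$$R_p=r_1+\dots+r_p .$$

Then (0.1) implies $R_p\ge-2p(m+1)$, and the scalar curvature is $S_M=2R_m$.

**Theorem A.** *Let $M^m$ be a complete Kähler manifold which carries a nonzero $L^2$ holomorphic $p$-form, $1\le p\le m$. If $R_p\ge -2p(m+1)$, then*

$$\lambda_1(M)\le \frac{(m+1)\,p^2}{p+1}.$$

Equality holds on the product of a rescaled $\mathbb{CH}^p$ with a flat torus. The usual Bochner argument, with the norm of the form as test function, gives only $\lambda_1(M)\le (m+1)p$. The theorem applies, for example, to every $M$ which has a proper holomorphic map onto a bounded domain in $\mathbb C^p$.

For $p=m$ only the scalar curvature is involved.

**Theorem B.** *Let $M^m$ be a complete Kähler manifold with*

$$S_M\ge-4m(m+1).$$

*Suppose that $M$ has a nonzero $L^2$ holomorphic $m$-form. This is the case if $M$ has a bounded plurisubharmonic function which is strictly plurisubharmonic near one point. Then $\lambda_1(M)\le m^2$.*

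Theorem B covers all complete Kähler metrics on bounded domains in Stein manifolds. By [G-W], it also covers complete simply connected Kähler manifolds whose sectional curvature has a negative upper bound. The hypothesis on forms, which Munteanu does not need under (0.1), cannot be omitted here (Example 5.2).

Sharp Riemannian estimates of $\lambda_1$ by scalar curvature are due to Munteanu and Wang [M-W] in dimension three. Davaux [Da] and Wang and Zhu [W-Z] obtained them in higher dimensions under index theoretic hypotheses. In our normalization the Riemannian constant is $m^2+\frac{m-1}2$. Theorem B gives the sharp Kähler constant, and it requires no group action, spin structure or bounded geometry.

Both theorems follow from one in which the curvature bound holds in the spectral sense.

**Theorem C.** *Let $M^m$ be a complete Kähler manifold of infinite volume on which $R_p$ is bounded below. Suppose that for some $0\le\gamma<\frac{2(p+1)}p$,*

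$$\int_M \gamma\,|\nabla\varphi|^2+R_p\,\varphi^2\ \ge 0\qquad\text{for all }\varphi\in C_c^\infty(M).\tag{0.2}$$

*Then every $L^2$ holomorphic $p$-form on $M$ vanishes.*

Suppose, for instance, that $M$ satisfies the weighted Poincaré inequality $\int\rho\varphi^2\le\int|\nabla\varphi|^2$ with a bounded positive weight, and that $\mathrm{Ric}_M\ge-a\rho$ with $a<4$. Then the case $p=1$ shows that $M$ has no nonzero $L^2$ harmonic $1$-form. This was known for $a<2$ (see [V]). In the sharp range $a<4$, Theorem 3.2 of [L-W3] excludes the $1$-forms which come from two nonparabolic ends.

Our next result treats the case of equality.

**Theorem D.** *Let $M^m$ be a Galois covering of a compact Kähler manifold satisfying (0.1). Suppose that $M$ carries a nonzero $L^2$ holomorphic $p$-form, $1\le p\le m$, and that $\lambda_1(M)=\frac{(m+1)p^2}{p+1}$. Then $M$ is holomorphically isometric to $\mathbb{CH}^p\times F$, where $F$ is compact and the first factor is scaled to have Ricci curvature $-2(m+1)$.*

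For $p=m$, Munteanu [M2] proved this for universal coverings without the hypothesis on forms.

Conjecture C of [L-W3] concerns manifolds with (0.1) and $\lambda_1(M)\ge\frac{m+1}2$. It asserts that such a manifold either has one end of infinite volume, or is a holomorphic bundle over a Riemann surface with compact totally geodesic fibers. By Theorems A and D, a Galois covering of a compact Kähler manifold always satisfies the first alternative. In §5 we observe that a classical example of Cousin disproves the conjecture in general.

We now describe the method. The sharp constant calls for the test function $|\Omega|^{p/(p+1)}$, where $\Omega$ is the given form, and this function can be far from square integrable. For the $1$-form coming from two ends, Li and Wang overcome this with the level sets of the harmonic function and the Cheng–Yau gradient estimate. Neither is available here. We instead replace $\Omega$ by an almost holomorphic form which is much better localized. This is possible with no curvature assumption.

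**Theorem E.** *Let $\Omega$ be a nonzero $L^2$ holomorphic $p$-form on a complete Kähler manifold $M^m$, $1\le p\le m$, and let $0<\theta<1$. There is a constant $C$ with the following property. For every $T\ge m$ there are a measurable set $E$ of volume at most $CT^p$ and a smooth compactly supported $(p,0)$-form $\alpha$ such that*

$$\int_M\langle\alpha,\Omega\rangle=1,\qquad \int_M|\alpha|^2\le C,\qquad \int_M|\bar\partial\alpha|^2+\int_{M\setminus E}|\alpha|^2\le C\,T^{-\theta}.$$

In §1 we construct a weight function from a complex Monge–Ampère equation. The construction draws on Demailly's concentration of mass [D2], on a pointwise inequality of the type used by Popovici [P], and on a conformal stretching similar to Hochard's [H]. In §2 we deduce Theorem E by an estimate modeled on those of Donnelly and Fefferman [D-F] and of Berndtsson and Charpentier [B-C]. Theorems A, B and C are proved in §3, and Theorem D in §4. Examples are collected in §5.

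## §1 A Monge–Ampère Weight

All manifolds are connected. We may assume that $M$ is noncompact, since the theorems are otherwise trivial. In a unitary coframe the Kähler form is $\omega=i\sum e^j\wedge\bar e^j$. For a real function $f$ we then have $|\partial f|^2=\frac12|\nabla f|^2$ and $\mathrm{tr}_\omega\, i\partial\bar\partial f=\frac12\Delta f$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $V$ for volume, and $B(r)$ for geodesic balls about a fixed point $o$.

Fix a nonzero $L^2$ holomorphic $p$-form $\Omega$. It is harmonic, hence closed and coclosed by completeness. So

$$\Phi=i^{p^2}\,\Omega\wedge\bar\Omega$$

is a closed positive form with $\int_M\Phi\wedge\omega^{m-p}<\infty$. Constants $C$ never depend on the parameters $T$, $R$ and $A$ below.

**Theorem 1.1.** *For all $T\ge m$ and $R\ge2$ there is a smooth function $u$ on $B(R)$ such that*

1. *$0\le u\le T$ and $i\partial\bar\partial u\le\omega$;*
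2. *$V(\{u>m+1\})\le CT^p$;*
3. *$\displaystyle\int_{B(1)\cap\{u\ge T/2\}}|\Omega|^2\ge C^{-1}$.*

We will need an inequality of Chern–Levine–Nirenberg type.

**Lemma 1.2.** *Let $u$ be smooth on $\overline{B(r+\ell)}$, with $0\le u\le T$ and $\omega_u=\omega-i\partial\bar\partial u\ge0$. Let $\Psi$ be a smooth closed positive $(m-1,m-1)$-form there. Then*

$$\int_{B(r)}\omega_u\wedge\Psi\le\Big(2+\frac{2T}{\ell^2}\Big)\int_{B(r+\ell)}\omega\wedge\Psi .$$

*Proof.* Let $0\le\phi\le1$ equal $1$ on $B(r)$ and vanish outside $B(r+\ell)$, with $|\nabla\phi|\le\ell^{-1}$. Stokes' theorem and the Schwarz inequality give

$$\begin{aligned}\int\phi^2(2T-u)(\omega_u-\omega)\wedge\Psi&=-\int\phi^2\,i\partial u\wedge\bar\partial u\wedge\Psi+2\int\phi\,(2T-u)\,i\partial\phi\wedge\bar\partial u\wedge\Psi\\&\le4T^2\int i\partial\phi\wedge\bar\partial\phi\wedge\Psi .\end{aligned}$$

Now use $i\partial\phi\wedge\bar\partial\phi\le\frac1{2\ell^2}\omega$ and $T\le2T-u\le2T$. $\square$

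*Proof of Theorem 1.1.* Since $M$ need not have pseudoconvex subdomains of large size, we first stretch the metric far from $o$. Define $\delta>0$ by

$$4m(m+1)^2e^T\delta^2=1.$$

By completeness there is $\zeta_0\in C_c^\infty(M)$ with $0\le\zeta_0\le1$, $|\nabla\zeta_0|\le\delta$, and $\zeta_0=1$ on $B(R+m\sqrt T)$. Let $D$ be a smooth bounded domain containing its support. Choose a smooth function $\bar u:\bar D\to[m,T]$ which equals $T$ near $\operatorname{supp}\zeta_0$ and equals $m$ on $\partial D$. Put

$$\zeta=\epsilon+(1-\epsilon)\zeta_0,\qquad\tilde\omega=\zeta^{-2}\omega,$$

with $\epsilon>0$ so small that $\tilde\omega-i\partial\bar\partial\bar u\ge\frac12\tilde\omega$ on $\bar D$.

Let $\chi\in C_c^\infty(B(2))$ take values in $[0,1]$ and equal $1$ on $B(1)$. Let $\chi_T:\mathbb R\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $(-\infty,T/2]$ and to $0$ on $[T,\infty)$. For a constant $A>0$ to be chosen, consider the problem

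$$\omega_u:=\tilde\omega-i\partial\bar\partial u>0,\qquad\omega_u^m=\big(e^{-u}+A\,\chi\,\chi_T(u)\big)\,\tilde\omega^m,\qquad u|_{\partial D}=m.\tag{1.1}$$

Theorem 1.1 of Guan and Li [G-L] concerns this Dirichlet problem, with smooth positive right hand side, on any compact Hermitian manifold with smooth boundary. It gives a solution in $C^\infty(\bar D)$ whenever there is a smooth subsolution, that is, a function satisfying (1.1) with $\ge$ in the equation. The function $\bar u$ is a subsolution, because $2^{-m}\ge e^{-m}$ and $\chi\,\chi_T(\bar u)=0$. (For $m=1$ the equation is semilinear, and one uses the barriers $0$ and $\bar u$.)

Let $u$ be the solution. At an interior maximum of $u$ we have $\omega_u^m\ge\tilde\omega^m$, and at an interior minimum we have $\omega_u^m\le\tilde\omega^m$. Hence $0\le u\le T$. Since $\tilde\omega=\omega$ on $B(R)$, this proves (1).

To estimate the volume, set

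$$\Theta=\sum_{j=0}^{m-1}(j+1)\,\omega_u^j\wedge\tilde\omega^{m-1-j},\qquad\mu=\sum_{j=0}^{m-1}\omega_u^j\wedge\tilde\omega^{m-j}.$$

Then

$$i\partial\bar\partial u\wedge\Theta=\mu-m\,\omega_u^m,\qquad\tilde\omega^m\le\mu,\qquad\tilde\omega\wedge\Theta\le m\mu.\tag{1.2}$$

The form $\vartheta=-2\partial\log\zeta$ satisfies $\partial\omega_u=\partial\tilde\omega=\vartheta\wedge\tilde\omega$ and $i\vartheta\wedge\bar\vartheta\le2\delta^2\tilde\omega$. Differentiating $\Theta$ gives

$$\partial\Theta=(m+1)\,\vartheta\wedge\Theta',\qquad\Theta'=\Theta-m\,\omega_u^{m-1},\qquad0\le\Theta'\le\Theta .$$

Let $G=G(u)=(1-e^{m-u})_+$. It vanishes on $\partial D$, and $G\le e^TG'$ on $\{u>m\}$. By Stokes' theorem, the Schwarz inequality and the choice of $\delta$,

$$\begin{aligned}\int_DG\,i\partial\bar\partial u\wedge\Theta&=-\int_DG'\,i\partial u\wedge\bar\partial u\wedge\Theta-(m+1)\int_DG\,i\vartheta\wedge\bar\partial u\wedge\Theta'\\&\le\frac{(m+1)^2}4\int_{\{u>m\}}\frac{G^2}{G'}\,i\vartheta\wedge\bar\vartheta\wedge\Theta\ \le\ \frac18\int_DG\,\mu .\end{aligned}$$

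On $\{u>m\}$ we have $me^{-u}\le e^{-1}$. Therefore (1.1) and (1.2) yield

$$\frac78\int_DG\,\tilde\omega^m\le m\int_DG\,\omega_u^m\le e^{-1}\int_DG\,\tilde\omega^m+mA\int_{B(2)}\omega^m .$$

Since $\frac78-e^{-1}>\frac12$, and $G>\frac12$ on $\{u>m+1\}$, we obtain

$$V(\{u>m+1\})\le4mA\,V(B(2)).\tag{1.3}$$

It remains to show that (3) holds for some $A$ of order $T^p$. This is where the degree of $\Omega$ enters. The form $\omega_u$ is closed on $B(R+m\sqrt T)$. Applying Lemma 1.2 $p$ times with $\ell=1$, and $m-p$ times with $\ell=\sqrt T$, gives respectively

$$\int_{B(1)}\omega_u^p\wedge\omega^{m-p}\le CT^p,\qquad\int_{B(1)}\omega_u^{m-p}\wedge\Phi\le4^m\int_M\omega^{m-p}\wedge\Phi\le C.\tag{1.4}$$

Diagonalize $\omega_u$ with respect to $\omega$ at a point. For an index set $I$, let $\kappa_I$ be the product of the corresponding eigenvalues. Up to dimensional constants, the two integrands in (1.4) are $\sum_{|I|=p}\kappa_I$ and $\sum_{|I|=p}\kappa_{I^c}|\Omega_I|^2$. Their product is at least $|\Omega|^2\,\omega_u^m/\omega^m$. On $B(1)\cap\{u<T/2\}$ this is at least $A|\Omega|^2$, by (1.1). The Schwarz inequality gives

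$$\sqrt A\int_{B(1)\cap\{u<T/2\}}|\Omega|\le C\,T^{p/2}.$$

Take $A=C_1T^p$ with $C_1$ a large constant. Then $B(1)\cap\{u\ge T/2\}$ carries at least half of the positive number $\int_{B(1)}|\Omega|$. This implies (3), and (1.3) becomes (2). $\square$

## §2 Almost Holomorphic Forms

In this section we prove Theorem E. Write $\nabla=\nabla'+\nabla''$ for the decomposition of the connection by type. For a $(k,0)$-form $\sigma$ we have $|\nabla''\sigma|=|\bar\partial\sigma|$. The following identity is a form of Siu's $\partial\bar\partial$-Bochner formula [S].

**Lemma 2.1.** *Let $v$ be a smooth real function and $\sigma$ a smooth compactly supported $(k,0)$-form. Then*

$$\int v\,(|\partial\sigma|^2+|\partial^*\sigma|^2)+2\operatorname{Re}(\partial v\wedge\sigma,\partial\sigma)=\int v\,|\bar\partial\sigma|^2-\int\sum_{j,l}v_{j\bar l}\,\langle e^j\wedge\sigma,e^l\wedge\sigma\rangle .\tag{2.1}$$

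*In particular,*

$$\|\bar\partial\sigma\|^2=\|\partial\sigma\|^2+\|\partial^*\sigma\|^2.\tag{2.2}$$

*Proof.* Let $\varepsilon_j$ be exterior multiplication by $e^j$, and sum over repeated indices. Then $\partial=\varepsilon_j\nabla_j$ and $\partial^*=-\varepsilon_j^*\nabla_{\bar j}$. The relation $\varepsilon_j\varepsilon_l^*+\varepsilon_l^*\varepsilon_j=\delta_{jl}$ gives

$$\langle\varepsilon_j\nabla_{\bar l}\sigma,\varepsilon_l\nabla_{\bar j}\sigma\rangle=|\bar\partial\sigma|^2-|\partial^*\sigma|^2.$$

The first Bianchi identity gives $\varepsilon_j\nabla_j\nabla_{\bar l}\sigma=\nabla_{\bar l}\partial\sigma$. Integrating by parts twice,

$$\begin{aligned}\int v_{j\bar l}\langle\varepsilon_j\sigma,\varepsilon_l\sigma\rangle&=-(\partial v\wedge\sigma,\partial\sigma)-\int v_j\langle\varepsilon_j\nabla_{\bar l}\sigma,\varepsilon_l\sigma\rangle\\&=-(\partial v\wedge\sigma,\partial\sigma)+\int v\,\langle\nabla_{\bar l}\partial\sigma,\varepsilon_l\sigma\rangle+\int v\,(|\bar\partial\sigma|^2-|\partial^*\sigma|^2).\end{aligned}$$

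The middle term equals $-(\partial\sigma,\partial(v\sigma))$, and (2.1) follows. $\square$

Let $W^k$ be the space of $L^2$ forms $\sigma$ of type $(k,0)$ with $\partial\sigma,\partial^*\sigma\in L^2$, equipped with the graph norm. Since $M$ is complete, smooth compactly supported forms are dense in $W^k$ [D3, VIII.3.2].

*Proof of Theorem E.* Fix $T$, and let $u_R$ be the functions of Theorem 1.1. They satisfy $0\le u_R\le T$ and $\Delta u_R\le2m$, so they are bounded in $W^{1,2}_{\rm loc}$. Along a sequence $R\to\infty$ they converge, weakly in $W^{1,2}_{\rm loc}$ and almost everywhere, to a function $u$ on $M$. By Fatou's lemma, $u$ retains properties (2) and (3). Put

$$E=\{u>m+1\},\qquad v=(1+u)^\theta,\qquad L=\int_Mv\,|\Omega|^2 .$$

Then $V(E)\le CT^p$, and

$$1\le v\le CL\ \text{ on }M,\qquad v\le m+2\ \text{ on }M\setminus E,\qquad L\ge C^{-1}T^\theta.\tag{2.3}$$

Let $c=(1-\theta)/\theta>0$. The smooth functions $v_R=(1+u_R)^\theta$ satisfy

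$$-i\partial\bar\partial v_R\ge c\,v_R^{-1}\,i\partial v_R\wedge\bar\partial v_R-\omega .$$

We substitute this in (2.1) and let $R\to\infty$. Weak lower semicontinuity of $\|\partial\sqrt{v_R}\wedge\sigma\|$ gives

$$c\int\frac{|\partial v\wedge\sigma|^2}v\le\int v\,(|\partial\sigma|^2+|\partial^*\sigma|^2)+2\operatorname{Re}(\partial v\wedge\sigma,\partial\sigma)+m\|\sigma\|^2\tag{2.4}$$

for smooth compactly supported $\sigma$. Absorbing the cross term shows that $\sigma\mapsto\partial v\wedge\sigma$ is bounded from $W^k$ to $L^2$. By density, (2.4) holds for all $\sigma\in W^k$, and $\partial(v\sigma)=v\,\partial\sigma+\partial v\wedge\sigma\in L^2$. Taking $\sigma=\Omega$ and using (2.3), we get

$$\|\partial(v\Omega)\|^2=\|\partial v\wedge\Omega\|^2\le CL.\tag{2.5}$$

We now correct $v\Omega$ by a $\partial$-exact form so that it also becomes almost coclosed. On the Hilbert space $Z=\{\sigma\in W^{p-1}:\partial^*\sigma=0\}$, consider the bounded sesquilinear form

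$$\mathcal B(\sigma,\sigma')=(\partial(v\sigma),\partial\sigma')+m\,(\sigma,\sigma').$$

By (2.4),

$$2\operatorname{Re}\mathcal B(\sigma,\sigma)\ge\mathcal E(\sigma):=\int v\,|\partial\sigma|^2+c\int\frac{|\partial v\wedge\sigma|^2}v+m\|\sigma\|^2 .$$

Thus $\mathcal B$ is coercive. The Lax–Milgram lemma provides $\sigma\in Z$ with

$$\mathcal B(\sigma,\sigma')=(v\Omega,\partial\sigma')\qquad\text{for all }\sigma'\in Z.\tag{2.6}$$

Setting $\sigma'=\sigma$ gives $\mathcal E(\sigma)\le2\sqrt{L\,\mathcal E(\sigma)}$, so $\mathcal E(\sigma)\le4L$. Hence the form

$$\alpha_0=v\Omega-\partial(v\sigma)$$

satisfies

$$\int\frac{|\alpha_0|^2}v\le CL,\qquad\|\partial\alpha_0\|^2\le CL,\qquad(\alpha_0,\Omega)=L.\tag{2.7}$$

Here the second statement is (2.5), and the third follows from $\partial^*\Omega=0$.

We claim that $\partial^*\alpha_0=m\sigma$. Let $\sigma'$ be a smooth compactly supported $(p-1,0)$-form. Write $\sigma'=\sigma_1+\sigma_2$, where $\sigma_2$ is its orthogonal projection to the $L^2$ closure of $\partial C_c^\infty$. Then $\partial\sigma_2=0$, $\sigma_1\in Z$, and $(\sigma,\sigma_2)=0$. By (2.6),

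$$(\alpha_0,\partial\sigma')=(\alpha_0,\partial\sigma_1)=m(\sigma,\sigma_1)=m(\sigma,\sigma'),$$

which proves the claim. In particular $\alpha_0\in W^p$ and $\|\partial^*\alpha_0\|^2\le CL$.

By (2.3) and (2.7), the form $\alpha=\alpha_0/L$ satisfies $(\alpha,\Omega)=1$, $\|\alpha\|^2\le C$, and

$$\|\partial\alpha\|^2+\|\partial^*\alpha\|^2+\int_{M\setminus E}|\alpha|^2\le\frac CL\le C\,T^{-\theta}.$$

Finally, approximate $\alpha$ in $W^p$ by a smooth compactly supported form, renormalize, and apply (2.2). $\square$

## §3 Upper Bounds for $\lambda_1$

In this section we turn the forms of Theorem E into test functions. We assume throughout that $R_p\ge-\Lambda$ for a constant $\Lambda\ge0$. For $(p,0)$-forms the Bochner formula is

$$\nabla''^*\nabla''\alpha-\nabla'^*\nabla'\alpha=\mathrm{Ric}\,\alpha.\tag{3.1}$$

The Ricci tensor acts here as a derivation, so that $\langle\mathrm{Ric}\,\alpha,\alpha\rangle\ge R_p|\alpha|^2$.

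Let $\alpha$ be a smooth compactly supported $(p,0)$-form, and let $\tau>0$ and $0\le s\le1$. Define

$$\phi=\max(|\alpha|^2,\tau)^{s-1},\qquad\beta=\phi^{1/2}\alpha,\qquad f=|\beta|,\qquad\eta=\tau^{s-1}\int_M\big(|\bar\partial\alpha|^2+\min(|\alpha|^2,\tau)\big).$$

Thus $f$ is Lipschitz, and $f=|\alpha|^s$ on $U=\{|\alpha|^2>\tau\}$. Let $\xi=\alpha/|\alpha|$, with $\xi=0$ at the zeros of $\alpha$. For use in §4 we also keep track of the tensor

$$\mathcal D=\nabla\beta-\big(df+s^{-1}(\partial f-\bar\partial f)\big)\otimes\xi\qquad(s>0).$$

**Lemma 3.1.** *For $\frac12\le s<1$, and with $C$ depending only on $\Lambda$,*

$$\frac2s\big(\|\nabla f\|-C\sqrt\eta\big)_+^2+\big(\|\mathcal D\|-C\sqrt\eta\big)_+^2+\int_M\langle\mathrm{Ric}\,\beta,\beta\rangle\le\eta.\tag{3.2}$$

*Proof.* Consider the $(1,0)$-forms $a=\langle\nabla'\alpha,\xi\rangle$ and $b=\overline{\langle\nabla''\alpha,\xi\rangle}$, and write $\nabla'\alpha=a\otimes\xi+P$. Then $|\nabla'\alpha|^2=|a|^2+|P|^2$ and $2\partial|\alpha|=a+b$. On $U$ we have $|\alpha|\,\partial\phi=(s-1)\phi\,(a+b)$, and $\partial\phi=0$ almost everywhere else. Pairing (3.1) with $\phi\alpha$ and taking real parts gives, for every $0\le s\le1$,

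$$\begin{aligned}\int_M\phi\big(|\nabla'\alpha|^2+\langle\mathrm{Ric}\,\alpha,\alpha\rangle\big)-(1-s)\int_U\phi|a|^2&=\int_M\phi|\nabla''\alpha|^2-(1-s)\int_U\phi|b|^2\\&\le\tau^{s-1}\|\bar\partial\alpha\|^2 .\end{aligned}\tag{3.3}$$

The case $s=0$ implies

$$\int_{M\setminus U}|\nabla'\alpha|^2\le\|\bar\partial\alpha\|^2+\Lambda\int_M\min(|\alpha|^2,\tau).$$

For the given value of $s$ we therefore have

$$\int_{M\setminus U}\phi|\nabla'\alpha|^2+\int_M\phi|\nabla''\alpha|^2\le C\eta,\tag{3.4}$$

while (3.3) gives

$$s\int_M\phi|a|^2+\int_M\phi|P|^2+\int_M\langle\mathrm{Ric}\,\beta,\beta\rangle\le\eta.\tag{3.5}$$

On $U$, direct differentiation shows that

$$\partial f=\tfrac s2\,\phi^{1/2}(a+b),\qquad\mathcal D=\phi^{1/2}\big(P+\nabla''\alpha-b\otimes\xi\big).$$

Outside $U$, both $|\partial f|$ and $|\mathcal D|$ are at most $C\phi^{1/2}|\nabla\alpha|$. By (3.4),

$$\|\nabla f\|\le\tfrac s{\sqrt2}\|\phi^{1/2}a\|+C\sqrt\eta,\qquad\|\mathcal D\|\le\|\phi^{1/2}P\|+C\sqrt\eta .$$

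Substituting in (3.5) proves the lemma. $\square$

**Lemma 3.2.** *Suppose that $M$ has a nonzero $L^2$ holomorphic $p$-form, and let $\frac p{p+1}<s<1$. Then there is a sequence $(\alpha_j,\tau_j)$ for which $\eta_j\to0$ and $f_j\to|\alpha_\infty|^s$ in $L^2_{\rm loc}$, where $\alpha_\infty$ is a nonzero $L^2$ form.*

*Proof.* Since $(p+1)(1-s)<1$, we can choose $\theta$ with $(p+1)(1-s)<\theta<1$. Take $\alpha$ from Theorem E, and let $\tau=T^{-p-1}$. Then

$$\eta\le\tau^{s-1}\big(CT^{-\theta}+\tau V(E)\big)\le C\,T^{(p+1)(1-s)-\theta},$$

which tends to $0$ as $T\to\infty$. By (3.3) with $s=1$, the forms $\alpha$ are bounded in $W^{1,2}$. A sequence of them converges weakly in $L^2$ and strongly in $L^2_{\rm loc}$ to a form $\alpha_\infty$, and $(\alpha_\infty,\Omega)=1$. The convergence of $f_j$ follows from $\big|f-|\alpha|^s\big|\le\tau^{s/2}$. $\square$

*Proof of Theorem C.* Suppose that there is a nonzero $L^2$ holomorphic $p$-form. Choose $s\in(\frac p{p+1},1)$ with $\gamma<\frac2s$, and take the sequence of Lemma 3.2. By (3.2) and (0.2),

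$$\frac2s\big(\|\nabla f_j\|-C\sqrt{\eta_j}\big)_+^2\le\eta_j-\int_MR_p\,f_j^2\le\eta_j+\gamma\|\nabla f_j\|^2 .$$

Hence $\|\nabla f_j\|\to0$, and $|\alpha_\infty|$ is a nonzero constant. This is impossible for an $L^2$ form on a manifold of infinite volume. $\square$

*Proof of Theorem A.* Suppose that $\lambda_1(M)>\frac{(m+1)p^2}{p+1}$. Then $M$ has infinite volume, and (0.2) holds with

$$\gamma=\frac{2p(m+1)}{\lambda_1(M)}<\frac{2(p+1)}p .$$

This contradicts Theorem C. $\square$

*Proof of Theorem B.* The estimate is the case $p=m$ of Theorem A. The existence of the form is standard. Let $\psi$ be a bounded plurisubharmonic function which is strictly plurisubharmonic on a coordinate ball. Let $\chi$ be a cut-off function in this ball, equal to $1$ near $z=0$. For large $C$, the weight $C\psi+2m\chi\log|z|$ is plurisubharmonic, bounded above, and strictly plurisubharmonic near $\operatorname{supp}\chi$. By Demailly's $L^2$ theorem on complete Kähler manifolds [D1, Théorème 5.1], the equation

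$$\bar\partial\sigma=\bar\partial\chi\wedge dz_1\wedge\dots\wedge dz_m$$

has a solution which is square integrable for this weight. This solution lies in $L^2$ and vanishes at $z=0$. So $\chi\,dz_1\wedge\dots\wedge dz_m-\sigma$ is a nonzero $L^2$ holomorphic $m$-form. $\square$

**Corollary 3.3.** *Let $M^m$ be a complete Kähler manifold with $R_p\ge-2p(m+1)$. If there is a proper holomorphic map from $M$ onto a bounded domain in $\mathbb C^p$, then $\lambda_1(M)\le\frac{(m+1)p^2}{p+1}$.*

*Proof.* Since $\omega$ is closed, all regular fibers have the same volume. By Fubini's theorem, the pull-back of $dz_1\wedge\dots\wedge dz_p$ is in $L^2$. $\square$

We do not know whether, under (0.1), the corollary holds for every $p$-dimensional base.

## §4 Coverings with Maximum $\lambda_1$

In this section we prove Theorem D. Let $M$ satisfy its hypotheses, and write

$$K=2(m+1),\qquad s_0=\frac p{p+1},\qquad\lambda=\lambda_1(M)=\frac{s_0\,pK}2 .$$

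**Lemma 4.1.** *There exist a smooth function $f>0$ and a smooth $(p,0)$-form $\xi$ of unit length on $M$ such that*

$$\Delta f=-\lambda f,\qquad\nabla\xi=s_0^{-1}(\partial\log f-\bar\partial\log f)\otimes\xi,\qquad\langle\mathrm{Ric}\,\xi,\xi\rangle=-pK.\tag{4.1}$$

*Proof.* Replacing $(\alpha,\tau)$ by $(t\alpha,t^2\tau)$ multiplies both $f^2$ and $\eta$ by $t^{2s}$. By Lemma 3.2 and a diagonal argument, there are thus $s_j\downarrow s_0$ and $(\alpha_j,\tau_j)$ with $\|f_j\|=1$ and $\eta_j\to0$. We have $\|\nabla f_j\|^2\ge\lambda$ and $\langle\mathrm{Ric}\,\beta_j,\beta_j\rangle\ge-pKf_j^2$. So (3.2) forces

$$\|\nabla f_j\|^2\to\lambda,\qquad\|\mathcal D_j\|\to0,\qquad\int_M\langle(\mathrm{Ric}+pK)\beta_j,\beta_j\rangle\to0 .$$

In particular $\beta_j$ is bounded in $W^{1,2}$. The Schwarz inequality for the nonnegative form $\|\nabla\varphi\|^2-\lambda\|\varphi\|^2$ gives

$$\big|(\nabla f_j,\nabla\varphi)-\lambda(f_j,\varphi)\big|\le\big(\|\nabla f_j\|^2-\lambda\big)^{1/2}\|\nabla\varphi\| .$$

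Hence $(\Delta+\lambda)f_j=\operatorname{div}Y_j$ for vector fields with $\|Y_j\|\to0$. The nonnegative function

$$\mathcal R_j=|\mathcal D_j|^2+|Y_j|^2+\langle(\mathrm{Ric}+pK)\beta_j,\beta_j\rangle$$

therefore satisfies $\int_M\mathcal R_j\le\epsilon_j$ for some positive numbers $\epsilon_j\to0$.

Fix $r>0$. The balls of any given radius in $M$ have volumes between two positive constants. By Fubini's theorem there are points $x_j$ with

$$\int_{B(x_j,r+1)}\big(f_j^2+|\nabla\beta_j|^2+\epsilon_j^{-1}\mathcal R_j\big)<C_r\int_{B(x_j,r)}f_j^2 .$$

After applying deck transformations and passing to a subsequence, we may assume that $x_j\to x$. Multiply $\beta_j$ by a constant so that the integral on the right equals $1$. A subsequence then converges on $B(x,r+\frac12)$ to a nonzero form $\beta$, weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere.

The function $f=|\beta|$ solves $\Delta f=-\lambda f$, so it is smooth and positive. Consequently $\xi_j\to\xi=\beta/f$ almost everywhere, and $df_j\otimes\xi_j\to df\otimes\xi$ weakly. Since $\mathcal R_j\to0$ in $L^1$ on this ball, the pair $(f,\xi)$ satisfies (4.1) there. The second equation shows that $\xi$ is smooth.

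The points $x$ stay in a fixed compact set. Normalize $f(o)=1$ and let $r\to\infty$. The Harnack inequality and elliptic estimates give a solution on $M$. $\square$

*Proof of Theorem D.* Let $(f,\xi)$ be any solution of (4.1), and put $h=\log f$. The form $\alpha=f^{1/s_0}\xi$ satisfies

$$\nabla\alpha=\frac2{s_0}\,\partial h\otimes\alpha.\tag{4.2}$$

It is therefore holomorphic, and (3.1) gives $\Delta h=-s_0pK=-2\lambda$. Together with $\Delta f=-\lambda f$, this shows that $|\nabla h|^2=\lambda$.

The line spanned by $\xi$ is parallel. So the $(1,0)$-forms $\vartheta$ with $\vartheta\wedge\xi=0$ form a parallel bundle $\mathcal V$ of rank $k\le p$, whose top exterior power divides $\xi$. By de Rham's theorem, the universal covering of $M$ is a Kähler product $N_1\times N_2$ with $\mathcal V=\Lambda^{1,0}N_1$.

From (4.2) and $d^2\alpha=0$ we get $\partial\bar\partial h\wedge\xi=0$. Thus $i\partial\bar\partial h$ has components only along $N_1$. On each slice $N_1\times\{y\}$, the form $\alpha$ is the product of a nowhere vanishing holomorphic $k$-form on $N_1$ with a fixed element of $\Lambda^{p-k,0}_yN_2$. Hence $i\partial\bar\partial\log|\alpha|^2=\frac2{s_0}i\partial\bar\partial h$ is the Ricci form of $N_1$. Taking traces gives

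$$-pK=\tfrac12S_{N_1}\ge-kK.$$

We conclude that $k=p$ and $\mathrm{Ric}_{N_1}=-K$.

Rescale the metric so that $K=2(p+1)$ and $\lambda=p^2$. If $\omega_1$ is the Kähler form of $N_1$, the function $\psi=h/p$ satisfies

$$i\partial\bar\partial\psi=-\omega_1,\qquad|\nabla\psi|=1.\tag{4.3}$$

Next we identify $N_1$. Let $w=1-2|\partial\psi\wedge\xi|^2$ be the squared length of the component of $\nabla\psi$ tangent to $N_1$. The solutions of (4.1) with $f(o)=1$ form a compact family, and the deck group is cocompact. So we can choose a solution and a point at which $w$ is largest among all solutions and all points. This largest value is positive, by (4.3). We compute on the slice $N_1\times\{y\}$ through a lift of that point (compare [C-L-S]).

On the slice, the Hessian of $\psi$ is $-\mathrm{Id}+Q$, where $Q$ anticommutes with $J$. Where $w>0$, the unit vector $\nu=w^{-1/2}\nabla\psi$ satisfies $Q\nu=\nu+\frac12w^{-1/2}\nabla w$. Hence

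$$|Q|^2\ge2|Q\nu|^2\ge2-2w^{-1/2}|\nabla w|,$$

and the Bochner formula gives

$$\tfrac12\Delta w=2p+|Q|^2-2(p+1)w\ge2(p+1)(1-w)-2w^{-1/2}|\nabla w| .$$

Since $w\le1$, the strong maximum principle shows that $w\equiv1$ on the slice. Then $|Q|^2=2$ and $Q\nu=\nu$, so

$$\nabla_X\nu=-X+\langle X,\nu\rangle\nu-\langle X,J\nu\rangle J\nu.\tag{4.4}$$

This is the Hessian which appears in the proof of Theorem 1.1 of [L-W3]. As in that proof, bounded curvature now determines the metric. Let $W$ be the difference between the curvature tensor of $N_1$ and the tensor of constant holomorphic sectional curvature $-4$. Differentiating (4.4) expresses $R(X,Y)\nu$ by a universal formula. Equation (4.4) also has a solution on $\mathbb{CH}^p$, namely the inward normal field of a family of horospheres. So $W$ vanishes whenever one of its arguments is $\nu$ or $J\nu$. The second Bianchi identity then gives

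$$(\nabla_\nu W)(X,Y)=W(Y,\nabla_X\nu)+W(\nabla_Y\nu,X)=2W(X,Y).$$

Since $W$ is bounded, it vanishes, and $N_1=\mathbb{CH}^p$. The function $-\psi(\cdot,y)$ is convex with unit gradient, so it is a Busemann function [B-G-S, Lemma 3.4].

We now show that the splitting descends to $M$. The group $\pi_1(M)$ preserves both factors and the function $\psi$. Let $\Gamma$ be its image in the isometry group of $N_1$. For $(g_1,g_2)\in\pi_1(M)$, (4.3) gives

$$|\psi(g_1x,y)-\psi(x,y)|\le d(y,g_2y)\qquad\text{for all }x\in N_1 .$$

So $\Gamma$ fixes the center of the Busemann function.

The lifts of the deck transformations of $M$ permute the irreducible de Rham factors. Hence a subgroup $\Pi$ of finite index preserves $N_1$. It acts cocompactly on $N_1$ and normalizes $\Gamma$. By cocompactness, $\Pi$ preserves no proper totally geodesic submanifold of $N_1$. It also fixes no point at infinity of $N_1$. Otherwise the gradient of a Busemann function would descend to the closed manifold $\Pi\backslash(N_1\times N_2)$ with constant nonzero divergence.

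The set of fixed points of $\Gamma$ at infinity is nonempty and $\Pi$-invariant, so it has at least three points. Then $\Gamma$ fixes a point of $N_1$, namely the projection of one of these points to the geodesic joining two others. The fixed set of $\Gamma$ in $N_1$ is totally geodesic and $\Pi$-invariant, so it is all of $N_1$. Thus $\Gamma$ is trivial, and

$$M=\mathbb{CH}^p\times F,\qquad F=\pi_1(M)\backslash N_2 .$$

It remains to prove that $F$ is compact when $p<m$. The form $\Phi\wedge\omega^{m-p-1}$ is closed and integrable, and $\omega_1$ has a bounded primitive by (4.3). Stokes' theorem with cut-off functions gives

$$\int_M\omega_1\wedge\Phi\wedge\omega^{m-p-1}=0 .$$

The integrand is a positive multiple of $\sum_j|e^j\wedge\Omega|^2$, where $e^1,\dots,e^p$ is a unitary frame of $\mathcal V$. So $\Omega$ is a section of $\Lambda^p\mathcal V$. Being closed, it is pulled back from $\mathbb{CH}^p$. Since $\Omega$ is nonzero and in $L^2$, the volume of $F$ is finite. The unit balls of $F$ have volume bounded from below, so $F$ is compact. $\square$

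## §5 Examples

**Example 5.1.** Scale $\mathbb{CH}^p$ to have Ricci curvature $-2(m+1)$, and let $M$ be its product with a flat torus of complex dimension $m-p$. The form $dz_1\wedge\dots\wedge dz_p$ of the ball model is in $L^2$, and

$$R_p=-2p(m+1),\qquad\lambda_1(M)=\frac{(m+1)p^2}{p+1}.$$

So Theorems A and B are sharp, and Theorem C fails for $\gamma=\frac{2(p+1)}p$.

**Example 5.2.** Let $m\ge2$. By scaling the two factors of $\mathbb{CH}^1\times\mathbb{CP}^{m-1}$ independently, one obtains positive scalar curvature together with arbitrarily large $\lambda_1$. So the hypothesis on forms in Theorem B cannot be dropped.

**Example 5.3.** For every $m\ge2$ there is a counterexample to Conjecture C of [L-W3]. The underlying complex manifold is Cousin's, which Napier and Ramachandran [N-R] used to show that two ends need not yield a fibration.

Let $\Sigma=\{z=x+iy:0<y<\pi\}$ carry the hyperbolic metric

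$$\frac{|dz|^2}{\sin^2y}=dt^2+\cosh^2t\,dx^2 .$$

The translations by $(1,0)$, $(\sqrt2,1)$ and $(0,i)$ are holomorphic isometries of $\Sigma\times\mathbb C$, and they generate a lattice in $\mathbb R\times\mathbb C$. Let $M$ be the product of the quotient with a flat torus of complex dimension $m-2$. Then $M$ is complete, $\mathrm{Ric}_M\ge-1$, and $M$ has two ends of infinite volume.

The positive function $\varphi=(\cosh t)^{-1/2}$ satisfies

$$\Delta\varphi=-\tfrac14\big(1+\cosh^{-2}t\big)\varphi\le-\tfrac14\varphi ,$$

so $\lambda_1(M)\ge\frac14$. After dividing the metric by $2(m+1)$, we have (0.1) and $\lambda_1(M)\ge\frac{m+1}2$.

However, $M$ contains no compact complex hypersurface. The pluriharmonic function $y$ would be constant on each component of such a hypersurface, so that component would be a leaf of the foliation $dz=0$. But $\mathbb Z+\sqrt2\,\mathbb Z$ is dense in $\mathbb R$, so every leaf is dense in a level set of $y$. Therefore $M$ is not a holomorphic bundle with compact fibers over a Riemann surface.
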